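\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}

\begin{document}

\title{Nonsingular bounces from chiral quintom cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a chiral quintom cosmology can be free of singularities. The model contains a quintessence and a phantom field, with exponential potentials of slopes $\lambda_1,\lambda_2>0$ and a constant kinetic mixing $m$. The exact bounces reported for it require a tuned value of $m$, and each of them begins or ends in a big rip. Here all parameters and all homogeneous initial data of Bianchi type I are treated. We prove that geodesically complete solutions exist if and only if an explicit inequality holds. It reads $m\lambda_2>\lambda_1$ when $\lambda_1^2\le 3(1+m^2)$, and it is strictly stronger otherwise. Whenever it holds, complete bounces arise from an open set of data. They can isotropize in both time directions exactly when $m\lambda_2>\lambda_1$ and $\lambda_1^2<3(1+m^2)$, and we give examples in closed form. With a perfect fluid the threshold is $m\lambda_2>\lambda_1$ for all slopes and in every Bianchi type except IX, and we characterize all the complete solutions. This last threshold persists for potentials that are only asymptotically exponential.
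\end{abstract}

\maketitle

\section{Introduction}

Shear grows while the universe contracts, so a proposal for replacing the big bang by a bounce has to be tested on anisotropic backgrounds. The simplest one is the Bianchi type I model. A non-static universe of this type can be geodesically complete only if the null energy condition is violated \cite{Zhang} (see also \cite{GarciaSaenz}), but such a violation does not guarantee completeness.

Quintom models \cite{Feng,Guo} violate this condition by combining a quintessence and a phantom field, and they are known to produce bounces \cite{Cai}. However, the phantom tends to climb its potential and to drive a big rip \cite{Caldwell}. In chiral cosmology \cite{Chervon} the fields are also coupled through their kinetic terms, and one may ask whether this coupling allows a bounce with no rip on either side.

Two lines of work come closest to this question. Socorro \emph{et al.}\ tuned the mixing so that the equations separate, and found exact bounces in flat FLRW \cite{SocorroFRW} and in Bianchi type I \cite{SocorroBI}, where they also reported isotropization. Separable models of this kind were studied earlier in \cite{IMS,Andrianov}. The endpoints of six representative separable solutions were recently examined in \cite{Socorro26}, and each has a singularity at finite time. On the other hand, Saridakis and Weller \cite{SW} obtained the critical points for arbitrary mixing in an expanding flat FLRW universe with matter. They found that a strong enough mixing makes a quintessence-like point linearly stable. That local analysis neither follows solutions through a bounce nor excludes nonsingular solutions elsewhere in phase space.

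In the present work we settle the question for all values of the parameters, without assuming separability. We consider the Lagrangian density
\begin{equation}
{\cal L}=\sqrt{-g}\left(R-\frac12 m^{ab}g^{\mu\nu}\nabla_\mu\phi_a\nabla_\nu\phi_b-V_1-V_2\right),\qquad
m^{ab}=\begin{pmatrix}1&m\\ m&-1\end{pmatrix},\qquad V_a=V_{0a}e^{-\lambda_a\phi_a},
\end{equation}
with $V_{0a}>0$, $\lambda_a>0$ and $m$ real. The signs agree with the Hamiltonian of \cite{SocorroBI}, from which we also take the notation
\begin{equation}
\triangle=1+m^2,\qquad \Lambda_a=\frac{\lambda_a^2}{\triangle},\qquad
\Lambda_{12}=\frac{m\lambda_1\lambda_2}{\triangle},\qquad \eta_1=3-\Lambda_1,\qquad \eta_2=3+\Lambda_2 .
\end{equation}
Note that $\Lambda_{12}>\Lambda_1$ means $m\lambda_2>\lambda_1$. The line element is
\begin{equation}
ds^2=-N^2dt^2+h_{ij}(t)\,\omega^i\omega^j,\qquad \det h=e^{6\Omega},
\end{equation}
where the $\omega^i$ are invariant one-forms of any Bianchi type other than IX. The scalar curvature of the slices then obeys ${}^{3}R\le0$ \cite{Wald}. We write $\tau$ for proper time, $H=d\Omega/d\tau$ for the Hubble parameter and $6\sigma^2=\sigma_{ij}\sigma^{ij}$ for the shear. In type I, Misner's parameterization gives $\sigma^2=(d\beta_+/d\tau)^2+(d\beta_-/d\tau)^2$. We also allow a comoving perfect fluid with pressure $w\rho$, where $0\le w<1$ and $\rho=\rho_0e^{-3(1+w)\Omega}$ with $\rho_0\ge0$. The model of \cite{SocorroBI} is type I with $\rho_0=0$.

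A solution always means the maximal homogeneous development of its data. We call it \emph{eternal} if $\tau$ ranges over the whole real line, and \emph{complete} if all its timelike and null geodesics are complete. Complete solutions are eternal. A \emph{bounce} is a change of $H$ from negative to positive values. A \emph{big rip} is a past or future end at finite $\tau$ where $\Omega\to\infty$ and $|H|\to\infty$. A solution \emph{isotropizes} at an end if $\sigma/H\to0$ there. We will prove the following.

\begin{enumerate}
\item[(R1)] \emph{In type I with $\rho_0=0$, if
\begin{equation}\label{criterion}
\Lambda_{12}>\Lambda_1+\frac12\max(\Lambda_1-3,\,0)\left(\sqrt{1+\frac{\Lambda_2}{3}}-1\right),
\end{equation}
then a nonempty open set of initial data gives complete bounces. If (\ref{criterion}) fails, no solution is eternal.}

\item[(R2)] \emph{In type I with $\rho_0=0$, complete anisotropic solutions that isotropize at both ends exist if and only if $\Lambda_1<\min(3,\Lambda_{12})$. They then contain an open set of data.}

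\item[(R3)] \emph{In every type other than IX, with $\rho_0>0$, all solutions have a big rip if $m\lambda_2\le\lambda_1$. If $m\lambda_2>\lambda_1$, a solution is complete if and only if it bounces and satisfies at all times
\begin{equation}\label{rstar}
\frac{V_2}{V_1}\le r_*\equiv\frac{\Lambda_{12}-\Lambda_1}{\Lambda_{12}+\Lambda_2},
\end{equation}
and this happens for a nonempty open set of data.}
\end{enumerate}

The inequality $m\lambda_2>\lambda_1$ appears in \cite{SW} as a condition for linear stability, and $r_*$ is the value of $V_2/V_1$ at the unstable mixed points found there. To our knowledge the global statements above, and the last term of (\ref{criterion}), are new.

Section II sets up the equations and derives criteria for a rip and for completeness. Section III proves (R1) and (R2) case by case and presents exact solutions. Section IV proves (R3) and treats more general potentials. Section V contains the final remarks.

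\section{Classical scheme}

We fix the gauge $N=e^{3\Omega}$, which is that of \cite{SocorroBI} up to a factor 24, and denote $d/dt$ by a prime. Let
\begin{equation}
U_a=e^{\xi_a}=e^{6\Omega}V_a,\qquad W=U_1+U_2,\qquad r=\frac{V_2}{V_1},\qquad {\cal K}=m^{ab}\phi_a'\phi_b',
\end{equation}
\begin{equation}
S=e^{6\Omega}\left(6\sigma^2+\rho-{}^{3}R\right),\qquad
F=e^{6\Omega}\left(\frac{1-w}{4}\rho-\frac13\,{}^{3}R\right),
\end{equation}
so that $0\le F\le S/3$. The Hamiltonian constraint, the Raychaudhuri equation combined with it, and the Klein-Gordon equations become
\begin{eqnarray}
&&6\Omega'^2=\tfrac12{\cal K}+W+S,\label{con}\\
&&\Omega''=\tfrac12W+F,\label{ray}\\
&&\triangle\,\phi_1''=\lambda_1U_1+m\lambda_2U_2,\qquad \triangle\,\phi_2''=m\lambda_1U_1-\lambda_2U_2 .\label{kg}
\end{eqnarray}
Thus $\Omega$ is strictly convex, and there is at most one bounce. From these equations we obtain
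\begin{eqnarray}
&&\xi_1''=\eta_1U_1+(3-\Lambda_{12})U_2+6F,\qquad \xi_2''=(3-\Lambda_{12})U_1+\eta_2U_2+6F,\label{xi}\\
&&(\ln r)''=(\Lambda_1-\Lambda_{12})U_1+(\Lambda_2+\Lambda_{12})U_2 .\label{req}
\end{eqnarray}
Since $dH/d\tau=e^{-6\Omega}(\Omega''-3\Omega'^2)$, we also have
\begin{equation}\label{Hdot}
-3H^2\le\frac{dH}{d\tau}=e^{-6\Omega}\left(F-\frac S2-\frac{\cal K}{4}\right)\le-3\sigma^2-\frac14e^{-6\Omega}{\cal K}.
\end{equation}
Differentiating (\ref{con}) gives $S'=12\Omega'F$. Hence $S$ does not increase during contraction, whereas during expansion $S'\le4\Omega'S$, and therefore
\begin{equation}\label{Sbound}
3F\le S\le Ce^{4\Omega}.
\end{equation}
Here and below $c$ and $C$ are positive constants that may depend on the solution and change from line to line.

Let $(t_-,t_+)$ be the interval of existence. The equations are invariant under $t\to-t$, so we formulate most statements for the future end only. We fix $t_0$ in the interval and put
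\begin{equation}
J(t)=\int_{t_0}^tW\,dt,\qquad I(t)=\int_{t_0}^tJ\,dt .
\end{equation}
An elementary fact will be used several times:

\smallskip\noindent
(P1) \emph{If $x''\ge be^{\gamma x}$ on $[t_0,t_+)$ with $b,\gamma>0$, and $x'(t_0)\ge0$, then $t_+<\infty$.}
\smallskip

\noindent Indeed, $x'^2\ge(2b/\gamma)(e^{\gamma x}-e^{\gamma x(t_0)})$, so $\int dx/x'$ converges.

We now examine an end with $t_+<\infty$. Suppose that $\Omega$ is bounded above on $[t_0,t_+)$. Being convex, it is then bounded, and (\ref{ray}) shows that $I$ is bounded. Since $|\phi_a''|\le CW$, the fields are bounded, hence so are $W$ and $\phi_a'$. The function $S$ is bounded by monotonicity or by (\ref{Sbound}), so $\sigma$ is bounded, and (\ref{con}) bounds $\Omega'$. The extrinsic curvature is thus bounded, and $h_{ij}$ stays in a compact set of positive matrices. The solution then extends beyond $t_+$, a contradiction. Therefore $\Omega\to\infty$, and by convexity $\Omega'\to\infty$.

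If $I$ were bounded, the fields would again be bounded and $W\ge U_1\ge ce^{6\Omega}$. Then (\ref{ray}) and (\ref{Sbound}) would give $\Omega''\le CW$, and $\Omega$ would be bounded. We have shown:

\smallskip\noindent
(P2) \emph{If $t_+<\infty$, then $\Omega$, $\Omega'$, $I$ and $J$ tend to $+\infty$ at $t_+$. This also holds when $V_{02}=0$.}

\subsection{Phantom domination}

Assume that
\begin{equation}\label{riphyp}
t_+<\infty\qquad\mbox{and}\qquad \phi_2''\le C-cW\quad\mbox{near } t_+ .
\end{equation}
Then $\ln V_2\ge cI-C\to\infty$, so (\ref{Sbound}) gives $F\le W$ near $t_+$. By (\ref{ray}), $\Omega\le\frac32I+C$, and hence $\ln V_2\ge\delta\,\Omega-C$ for some $\delta>0$. Returning to (\ref{ray}) we get $\Omega''\ge ce^{(6+\delta)\Omega}$. We multiply by $\Omega'>0$ and integrate, obtaining near $t_+$
\begin{equation}
H=e^{-3\Omega}\Omega'\ge ce^{\delta\Omega/2},\qquad \int d\tau=\int\frac{d\Omega}{H}<\infty .
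\end{equation}
Thus (\ref{riphyp}) implies a big rip.

Let $t_+<\infty$. Because
\begin{equation}
\lambda_2\phi_2''=\Lambda_{12}U_1-\Lambda_2U_2=(\Lambda_{12}+\Lambda_2)U_1-\Lambda_2W,
\end{equation}
condition (\ref{riphyp}) holds if $\Lambda_{12}<0$, if $r\to\infty$, or if $U_1$ is bounded. We apply this in three situations.

First, let $0\le\Lambda_{12}\le\Lambda_1$. By (\ref{req}), $(\ln r)''\ge\Lambda_2U_2$, so $\ln r$ is convex and bounded below on $[t_0,t_+)$. Hence $U_2=Wr/(1+r)\ge cW$, and $\ln r\ge cI-C\to\infty$.

Second, let $\Lambda_{12}>\Lambda_1$. Then (\ref{req}) takes the form
\begin{equation}\label{req2}
(\ln r)''=(\Lambda_2+\Lambda_{12})\,\frac{r-r_*}{1+r}\,W .
\end{equation}
If $r>r_*$ and $r'\ge0$ at some time, $r$ increases from then on. So $(\ln r)''\ge cW$, and again $r\to\infty$.

Third, if $F=0$ and $\Lambda_1,\Lambda_{12}\ge3$, then $\xi_1$ is concave by (\ref{xi}), and $U_1$ is bounded on $[t_0,t_+)$. In summary:

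\smallskip\noindent
(P3) \emph{An end with $t_+<\infty$ is a big rip in each of these cases: (a) $\Lambda_{12}\le\Lambda_1$; (b) $\Lambda_{12}>\Lambda_1$, with $r>r_*$ and $r'\ge0$ at some time; (c) $F=0$ and $\Lambda_1,\Lambda_{12}\ge3$.}
\smallskip

If $\Lambda_{12}\le3$, then (\ref{xi}) gives $\xi_2''\ge\eta_2e^{\xi_2}$. Applying (P1) in a time direction in which $\xi_2'(t_0)\ge0$, we find that one end lies at finite $t$. Together with (P3a) this yields:

\smallskip\noindent
(P4) \emph{If $\Lambda_{12}\le\min(3,\Lambda_1)$, every solution has a big rip.}

\subsection{Quintessence domination}\label{quint}

Suppose that $\Omega'>0$ and ${\cal K}\ge0$ on $[t_0,t_+)$. Then $\Omega\to\infty$, by (P2) if $t_+$ is finite and by convexity otherwise. By (\ref{Hdot}), $H$ does not increase, so $\tau\to\infty$. The lower bound in (\ref{Hdot}) gives $1/H\le C+3\tau$.

To treat all causal geodesics we estimate their spatial momentum, following the approach of Rendall \cite{Rendall}. The homogeneous slices are Cauchy surfaces, so $\tau\to\infty$ along every inextendible causal geodesic. Let $s$ be its affine parameter and $k^i$ the spatial part of its tangent, of norm $k$. Then $d\tau/ds=\sqrt{\varepsilon+k^2}$, with $\varepsilon=0$ or $1$, and
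\begin{equation}
\frac{dk^2}{d\tau}=-2\left(Hh_{ij}+\sigma_{ij}\right)k^ik^j .
\end{equation}
The eigenvalues of the traceless tensor $\sigma_{ij}$ are at least $-2\sigma$. Using (\ref{Hdot}) we find, for $k\neq0$,
\begin{equation}
\frac{d}{d\tau}\ln\left(kH^{1/3}\right)\le 2\sigma-H-\frac{\sigma^2}{H}=-\frac{(H-\sigma)^2}{H}\le0 .
\end{equation}
Hence $k\le C\tau^{1/3}$ at late times, and $s=\int d\tau/\sqrt{\varepsilon+k^2}$ diverges. Therefore:

\smallskip\noindent
(P5) \emph{If $\Omega'>0$ and ${\cal K}\ge0$ near $t_+$, all causal geodesics are future complete.}
\smallskip

For the rest of this subsection let $\Lambda_{12}>\Lambda_1$, so that $m>0$. To control the sign of ${\cal K}$ we use null coordinates in field space,
\begin{equation}
\ell_\pm=\sqrt{\triangle}\,\phi_1\pm(\phi_2-m\phi_1),\qquad {\cal K}=\ell_+'\ell_-',\qquad (\phi_2-m\phi_1)''=-\lambda_2U_2 .
\end{equation}
Whenever $\phi_2''\ge0$ we have $\lambda_2U_2\le m\phi_1''$, and so
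\begin{equation}\label{ell}
\ell_\pm''\ge\left(\sqrt{\triangle}-m\right)\phi_1''\ge cW .
\end{equation}
This applies whenever $r\le r_*$, because then $\lambda_1\phi_1''-\lambda_2\phi_2''=(\ln r)''\le0$. By (\ref{ray}), (\ref{req2}) and (\ref{ell}), the open region
\begin{equation}\label{trap}
r<r_*,\qquad \lambda_1\phi_1'-\lambda_2\phi_2'<0,\qquad \Omega'>0,\qquad \ell_\pm'>0
\end{equation}
is invariant towards the future. By (P5), every solution that enters it is future complete.

It remains to connect this region with its time reverse. Assume that $\rho_0>0$ or $\Lambda_1\le3$. We first set $V_{02}=0$, which leaves a free phantom, as in the isotropic bounce of Allen and Wands \cite{AW}. At $t_0=0$ we take any $h_{ij}$ and
\begin{equation}
h_{ij}'=0,\qquad \phi_1'=0,\qquad \phi_2'^2=2(W+S),
\end{equation}
which solves the Hamiltonian and momentum constraints. On this auxiliary solution $J\to\pm\infty$ as $t\to t_\pm$. At a finite end this is (P2). If $\rho_0>0$ both ends are finite, by (P1) applied to
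\begin{equation}\label{fluid}
\Omega''\ge F\ge\frac{1-w}{4}\,\rho_0\,e^{3(1-w)\Omega}.
\end{equation}
If $\Lambda_1\le3$, then $\xi_1''\ge0$ and $\xi_1'(0)=0$, so $U_1\ge U_1(0)$ and $J$ diverges at an infinite end as well.

On the auxiliary solution $\phi_2'-m\phi_1'$ is constant, and
\begin{equation}
\phi_1'=\frac{\lambda_1J}{\triangle},\qquad \lambda_1\phi_1'-\lambda_2\phi_2'=(\Lambda_1-\Lambda_{12})J+{\rm const}.
\end{equation}
Hence the conditions on the velocities in (\ref{trap}) hold at some time $T_+>0$, and their time reverses hold at some $T_-<0$.

Now we restore $V_{02}$ and take $\phi_2(0)$ large, which is equivalent to making $V_{02}$ small. By continuous dependence on $[T_-,T_+]$, the solution lies in (\ref{trap}) at $T_+$ and in the reversed region at $T_-$, with $r$ as small as we wish. These conditions are open, so:

\smallskip\noindent
(P6) \emph{If $\Lambda_{12}>\Lambda_1$, and $\rho_0>0$ or $\Lambda_1\le3$, then a nonempty open set of data gives complete bounces.}

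\section{Bianchi type I scheme}

In this section the background is of type I and $\rho_0=0$. Then $F=0$, and $S=6(\beta_+'^2+\beta_-'^2)$ is constant. The flat FLRW model is the case $S=0$.

\subsection{Case $\Lambda_1\le3$}

Here (\ref{criterion}) reads $\Lambda_{12}>\Lambda_1$. If it holds, (P6) gives the open set of complete bounces. If it fails, (P4) shows that every solution has a big rip. This proves (R1) in this case, and the same argument applies to every Bianchi type other than IX.

\subsection{Case $\Lambda_1>3$}\label{steep}

If $\Lambda_{12}\le3$, then (\ref{criterion}) fails and (P4) applies. We therefore take $\Lambda_{12}>3$ and define the positive constants
\begin{equation}
\alpha=\Lambda_1-3,\qquad \kappa=\frac{\Lambda_{12}-3}{\alpha},\qquad B=\eta_2+\alpha\kappa^2,\qquad \mu=\sqrt{\frac13+\frac1\alpha}.
\end{equation}
In these terms (\ref{criterion}) becomes
\begin{equation}\label{crit2}
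2\kappa-1>\sqrt{\eta_2/3}.
\end{equation}

As is customary for Toda-like cosmologies \cite{GIM,IMS}, we use the scalar product dual to the kinetic form $12\Omega'^2-{\cal K}$. It acts on linear functions of $(\Omega,\phi_1,\phi_2)$, additive constants being ignored, and it has signature $(+,+,-)$. Explicitly,
\begin{equation}\label{product}
\langle\Omega,\Omega\rangle=\tfrac1{12},\qquad \langle\Omega,\xi_a\rangle=\tfrac12,\qquad
\langle\xi_a,\xi_a\rangle=\eta_a,\qquad \langle\xi_1,\xi_2\rangle=3-\Lambda_{12}.
\end{equation}
Every linear function $f$ obeys $f''=\sum_a\langle f,\xi_a\rangle U_a$. The functions
\begin{equation}
X=-\frac{\xi_1}{\sqrt\alpha},\qquad Y=\frac{\xi_2-\kappa\xi_1}{\sqrt B}
\end{equation}
are orthogonal, with $\langle X,X\rangle=-1$ and $\langle Y,Y\rangle=1$. We complete them to an orthonormal basis with a function $Z$, for which $\langle Z,Z\rangle=1$. The equations of motion and the constraint become
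\begin{equation}\label{XYZ}
X''=\sqrt\alpha\,(U_1+\kappa U_2),\qquad Y''=\sqrt B\,U_2,\qquad Z''=0,\qquad Y'^2+Z'^2-X'^2=2W+2S .
\end{equation}

In this basis $2\Omega$ has components $1/\sqrt\alpha$, $(1-\kappa)/\sqrt B$ and $c_Z$. Here $c_Z\ne0$ because $\Omega,\xi_1,\xi_2$ are independent, and we choose the sign of $Z$ so that $c_Z>0$. From $\langle2\Omega,2\Omega\rangle=1/3$ we get $(1-\kappa)^2/B+c_Z^2=\mu^2$. We may thus define angles $\theta_1,\theta_2\in(0,\pi/2)$ and $\vartheta\in(-\pi/2,\pi/2)$ by
\begin{equation}
\sin\theta_1=\kappa\sqrt{\frac\alpha B},\qquad \cos\theta_2=\frac1{\mu\sqrt\alpha},\qquad \sin\vartheta=\frac{\kappa-1}{\mu\sqrt B}.
\end{equation}
Writing $(Y',Z')=u(\sin\psi,\cos\psi)$ with $u\ge0$, we have $|X'|\le u$ and
\begin{equation}\label{vel}
\xi_2'=\sqrt B\left(u\sin\psi-X'\sin\theta_1\right),\qquad
2\Omega'=\mu\left(u\cos(\psi+\vartheta)+X'\cos\theta_2\right).
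\end{equation}
Since $\cos\theta_1=\sqrt{\eta_2/B}$ and $\sin\theta_2=1/(\mu\sqrt3)$, we obtain the identity
\begin{equation}\label{key}
\mu\sqrt B\,\big[\sin|\vartheta|-\sin(\theta_2-\theta_1)\big]=|\kappa-1|+\kappa-\sqrt{\eta_2/3}.
\end{equation}
The left side has the sign of $|\vartheta|+\theta_1-\theta_2$.

\subsubsection{Necessity of the criterion}

Consider an eternal solution. By (P3c) it exists for all real $t$. If $Y'\to\infty$ as $t\to\infty$, then (\ref{vel}) and $|X'|\le|Y'|+|Z'|$ give $\xi_2'\ge cY'$ at late times. Then $Y''\ge be^{cY}$ for some $b>0$, contradicting (P1). So the increasing function $Y'$ has a finite limit, and so does $X'$, which is increasing and bounded. The same holds in the past. Thus all velocities have finite limits as $t\to\pm\infty$, which we label by $\pm$.

Now $\int U_2\,dt$ is finite, which requires $\xi_{2+}'\le0\le\xi_{2-}'$. By (\ref{vel}),
\begin{equation}
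Y_+'\le u_+\sin\theta_1,\qquad Y_-'\ge-u_-\sin\theta_1 .
\end{equation}
If $Z'=0$ these inequalities give $Y_+'\le0\le Y_-'$, which is impossible since $Y''>0$. Reversing time if necessary, we may assume $Z'>0$. Then $\psi\in(-\pi/2,\pi/2)$ is strictly increasing, and
\begin{equation}\label{psi}
-\theta_1\le\psi_-<\psi_+\le\theta_1 .
\end{equation}

The proper time $\int e^{3\Omega}dt$ can diverge in the past only if $\Omega_-'\le0$. By (\ref{vel}) this implies $\cos(\psi_-+\vartheta)\le\cos\theta_2$, so that
\begin{equation}\label{chain}
\theta_2\le|\psi_-+\vartheta|\le\theta_1+|\vartheta| .
\end{equation}
Identity (\ref{key}) now gives $|\kappa-1|+\kappa\ge\sqrt{\eta_2/3}>1$, which forces $\kappa>1$ and hence $\vartheta>0$. For $\vartheta>0$, (\ref{psi}) makes the second inequality in (\ref{chain}) strict. Using (\ref{key}) once more we arrive at (\ref{crit2}).

\subsubsection{Sufficiency of the criterion}

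Assume (\ref{crit2}). Then $\vartheta>0$, and $\vartheta+\theta_1>\theta_2$ by (\ref{key}). As $\vartheta-\theta_1<\pi/2$, we can choose a constant $\psi$ with
\begin{equation}\label{choice}
|\psi|<\theta_1,\qquad \theta_2<\psi+\vartheta<\pi-\theta_2 .
\end{equation}
For $V_{02}=0$ and $S=0$, with $\xi_2'$ understood as $6\Omega'-\lambda_2\phi_2'$, the system (\ref{XYZ}) has the solution
\begin{equation}
Y'=\sin\psi,\qquad Z'=\cos\psi,\qquad X'=\tanh\frac{\sqrt\alpha\,t}{2},\qquad U_1=\frac12\,{\rm sech}^2\frac{\sqrt\alpha\,t}{2}.
\end{equation}
By (\ref{vel}) and (\ref{choice}), the limits of $\xi_1'$, $\xi_2'$ and $-\Omega'$ are all negative as $t\to\infty$, and all positive as $t\to-\infty$.

By (\ref{xi}) there is a constant $M$, depending only on the $\Lambda$'s, such that $|\xi_a''|\le MW$. For a small $\delta>0$ and a large $T$, the auxiliary solution satisfies at $t=T$
\begin{equation}\label{trap2}
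\xi_1'<-2\delta,\qquad \xi_2'<-2\delta,\qquad MW<\delta^2,\qquad \Omega'>0,\qquad W+S<6\Omega'^2,
\end{equation}
and the time reversed conditions at $t=-T$. We restore $V_{02}$, take $\phi_2(0)$ large, and increase $u(0)$ slightly to satisfy the constraint. By continuous dependence both sets of conditions still hold, for this solution and for all nearby data.

Conditions (\ref{trap2}) imply future completeness. Indeed, as long as both $\xi_a'\le-\delta$ we have $\int_T^tW\,dt\le W(T)/\delta$, so each $\xi_a'$ changes by less than $\delta$. Hence $\xi_a'<-\delta$ at all later times. Then $W$ decreases and $\Omega'$ increases, so ${\cal K}=12\Omega'^2-2W-2S$ stays positive and (P5) applies. The past is treated in the same way, and this finishes the proof of (R1).

\subsection{Isotropization}\label{iso}

For an anisotropic solution $\sigma^2/H^2=S/(6\Omega'^2)$ with constant $S>0$. It therefore isotropizes at an end if and only if $|\Omega'|\to\infty$ there.

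If $\Lambda_1>3$, section \ref{steep} shows that $\Omega'$ is bounded on every eternal solution, so neither end isotropizes.

If $\Lambda_1=3$, an eternal solution has $\Lambda_{12}>3$ by (R1), and it exists for all real $t$ by (P3c). Since $\xi_1$ is strictly concave, $U_1$ decays exponentially at one end, say the future one. If $\int U_2\,dt$ diverged there, (\ref{xi}) would give $\xi_2'\to\infty$ and eventually $\xi_2''\ge\frac12\eta_2e^{\xi_2}$, against (P1). Thus $J$ and $\Omega'$ are bounded at this end, which does not isotropize.

By (R1), the only case left is $\Lambda_1<\min(3,\Lambda_{12})$. In the construction of section \ref{quint} we then have $\xi_1'(T_+)>0$, and we may require $|3-\Lambda_{12}|\,r(T_+)<\eta_1/2$. Since $r$ decreases afterwards, $\xi_1''\ge\frac12\eta_1e^{\xi_1}$. So $t_+$ is finite by (P1), and $\Omega'\to\infty$ by (P2). The past end behaves in the same way, which proves (R2).

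The rates follow as well. Equation (\ref{req2}) gives $(\ln r)''\le-cW$, so $r\to0$. Then $\Omega'\sim J/2$, $\phi_1'\sim\lambda_1J/\triangle$ and $\phi_2'-m\phi_1'=o(J)$, hence ${\cal K}\sim\Lambda_1J^2$. By (\ref{Hdot}), $d(1/H)/d\tau=(2S+{\cal K})/(4\Omega'^2)\to\Lambda_1$. Therefore, as $\tau\to\pm\infty$,
\begin{equation}\label{rates}
H\sim\frac1{\Lambda_1\tau},\qquad e^{\Omega}=|\tau|^{1/\Lambda_1+o(1)},\qquad \frac{\sigma}{|H|}=|\tau|^{1-3/\Lambda_1+o(1)} .
\end{equation}

\subsection{Case $\Lambda_{12}=3$: exact solutions}

This is the separable case of \cite{SocorroFRW,SocorroBI}, where (\ref{xi}) reduces to $\xi_a''=\eta_ae^{\xi_a}$. The bounces displayed in those works have $\Lambda_1\ge3$, so by (P4) they all contain a big rip. This can also be seen directly: their volume diverges like $|t-t_2|^{-3/\eta_2}$ at a finite time $t_2$, and this is integrable because $\eta_2>3$.

Complete solutions occur in the range $\Lambda_1<3$, which was set aside there. We combine the trigonometric branch for $\xi_1$ with the hyperbolic one for $\xi_2$; both branches are known \cite{IMS,Socorro26}. For $\omega_1,\omega_2>0$ and $|t|<\pi/(2\omega_1)<t_2$, let
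\begin{eqnarray}
&&U_1=\frac{2\omega_1^2}{\eta_1}\sec^2(\omega_1t),\qquad U_2=\frac{2\omega_2^2}{\eta_2}\,{\rm csch}^2\big(\omega_2(t_2-t)\big),\nonumber\\
&&\Omega=\Omega_0+pt-\frac1{\eta_1}\ln\cos(\omega_1t)-\frac1{\eta_2}\ln\sinh\big(\omega_2(t_2-t)\big),\label{exact}\\
&&\phi_a=\frac1{\lambda_a}\left(6\Omega-\ln\frac{U_a}{V_{0a}}\right),\qquad \beta_\pm=b_\pm t .\nonumber
\end{eqnarray}
These functions solve (\ref{ray}) and (\ref{xi}). To impose the constraint, note from (\ref{product}) that $\xi_1$, $\xi_2$ and $f=\Omega-\xi_1/(2\eta_1)-\xi_2/(2\eta_2)$ are mutually orthogonal. Moreover $f'=p$ and $\langle f,f\rangle=-D/4$, where $D=1/\eta_1+1/\eta_2-1/3>0$. Hence (\ref{con}) reads $\xi_1'^2/\eta_1+\xi_2'^2/\eta_2-4p^2/D=2W+2S$, that is,
\begin{equation}
\frac{\omega_2^2}{\eta_2}=\frac{\omega_1^2}{\eta_1}+\frac{p^2}{D}+3\left(b_+^2+b_-^2\right).
\end{equation}
This fixes $\omega_2$ for any $\omega_1$, $p$ and $b_\pm$, so the anisotropy constants may be arbitrarily large.

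At both ends $r\to0$ and $|J|\to\infty$. By (\ref{ell}) and (P5) these solutions are complete, and they obey (\ref{rates}). For example, $m=1$, $\lambda_1=1$ and $\lambda_2=6$ give a mean scale factor that behaves like $\tau^2$ on both sides of the bounce.

\section{Perfect fluid scheme}

We now take $\rho_0>0$ and any Bianchi type other than IX. By (P1) and (\ref{fluid}), $t_+$ is finite as soon as $\Omega'\ge0$ at some time. Thus every solution has at least one end at finite $t$, and a bouncing solution has two.

\subsection{Case of exponential potentials}

If $m\lambda_2\le\lambda_1$, (P3a) shows that every solution has a big rip, and that every bounce lies between two of them.

Let $m\lambda_2>\lambda_1$, and consider a complete solution. If $\Omega'<0$ throughout the future, then (\ref{ray}) gives $\int_{t_0}^{t_+}F\,dt\le-\Omega'(t_0)$. Since $\Omega$ is then bounded above and $w\ge0$, (\ref{fluid}) gives $e^{3\Omega}\le CF$, and the future proper time is finite. This contradiction and its time reverse show that the solution bounces, so both ends are at finite $t$. If $r>r_*$ at some time, then $r'\ge0$ there for one of the two time orientations, and (P3b) produces a rip. Hence (\ref{rstar}) holds at all times.

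Conversely, suppose that a solution bounces and satisfies (\ref{rstar}). Then $t_+$ is finite, and $J\to\infty$ by (P2). By (\ref{ell}), $\ell_\pm'\to\infty$, so ${\cal K}>0$ near $t_+$ and (P5) applies. The same holds in the past, so the solution is complete. Finally, (P6) provides an open set of such solutions, and (R3) is proved.

In type I the quantities $\beta_\pm'$ are still constant, while $|\Omega'|\to\infty$ at both ends. With a fluid, therefore, every complete type I solution isotropizes in both directions.

\subsection{Case of asymptotically exponential potentials}

Let $V_1(\phi_1)$ and $V_2(\phi_2)$ be smooth and positive. We assume that the slopes $-d\ln V_a/d\phi_a$ lie between two positive constants and tend to $\lambda_a$ as $\phi_a\to+\infty$. Equations (\ref{con})--(\ref{kg}) hold with the local slopes in place of $\lambda_a$. The derivations of (P2), (P5), (\ref{ell}) and the rip criterion (\ref{riphyp}) use only the bounds on the slopes, so they remain valid.

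Let $m\lambda_2<\lambda_1$, and consider an end with $t_+<\infty$. If $m<0$, (\ref{riphyp}) follows directly from (\ref{kg}). If $m\ge0$, it follows once we know that $r\to\infty$. For $m=0$, the field $\phi_1$ is convex and bounded below, $\phi_2$ is concave and bounded above, and $(\phi_1-\phi_2)''\ge cW$. Hence $\ln r\ge c(\phi_1-\phi_2)-C\to\infty$. For $m>0$ we have $\phi_1''\ge cW$, so $\phi_1\to\infty$, while $\phi_2-m\phi_1$ is concave and bounded above. Hence
\begin{equation}
\ln r\ge\ln\frac{V_2(m\phi_1+C)}{V_1(\phi_1)}=\big(\lambda_1-m\lambda_2+o(1)\big)\phi_1\to\infty .
\end{equation}
Thus \emph{every solution has a big rip when $m\lambda_2<\lambda_1$.}

Let $m\lambda_2>\lambda_1$. Choose $q$ with $\lambda_1/\lambda_2<q<m$, and put $\zeta=\phi_2-q\phi_1$. For any constant $L$, the ratio $V_2(q\phi_1)/V_1(\phi_1)$ is bounded on $\phi_1\ge L$. Consequently $r\le Ce^{-c\zeta}$ when $\phi_1\ge L$ and $\zeta\ge0$. By (\ref{kg}),
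\begin{equation}
\zeta''=(m-q)\phi_1''+(\phi_2-m\phi_1)''\ge(c-Cr)\,U_1 ,
\end{equation}
where these constants do not depend on the solution. So there is an $L'$ such that $\zeta''>0$, and hence $\phi_2''>0$, whenever $\phi_1\ge L$ and $\zeta\ge L'$. Since $\ell_\pm'>0$ implies $\phi_1'>0$, (\ref{ell}) shows that the region
\begin{equation}\label{trap3}
\phi_1>L,\qquad \zeta>L',\qquad \zeta'>0,\qquad \Omega'>0,\qquad \ell_\pm'>0
\end{equation}
is invariant towards the future.

On the auxiliary solution of section \ref{quint} we still have $\phi_1\ge\phi_1(0)$, $\phi_1'\to\pm\infty$ and constant $\phi_2'-m\phi_1'$. Hence the velocity conditions in (\ref{trap3}) hold at some $T_+$, and their reverses at some $T_-$. We take $L<\phi_1(0)$. A large shift of $\phi_2$ makes $\zeta>L'$ on $[T_-,T_+]$, and makes $V_2$ and its derivative uniformly small there. Continuous dependence and (P5) then show that \emph{a nonempty open set of data gives complete bounces when $m\lambda_2>\lambda_1$.}

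\section{Final Remarks}

We have found the exact set of parameters for which the chiral quintom model admits a nonsingular Bianchi type I universe. It is given by (\ref{criterion}), and its boundary is singular. The mixing is essential: for $m=0$ every solution has a big rip, by (P4), with or without shear, negative curvature or a fluid. The exact solutions of \cite{SocorroFRW,SocorroBI} do bounce, but they lie outside the nonsingular region. The family (\ref{exact}) provides complete and isotropizing bounces on the same separable surface.

For a steep quintessence potential the linear stability condition of \cite{SW} is not enough. For instance, if $\Lambda_1=4$, $\Lambda_2=9$ and $4<\Lambda_{12}\le9/2$, every type I solution without a fluid is singular. Yet for the same parameters any positive amount of dust or radiation allows an open set of complete, isotropizing bounces.

Our results are classical and concern homogeneous data. They do not cover Bianchi type IX. For the other curved types without a fluid, they leave open the case in which $\Lambda_1$ and $\Lambda_{12}$ both exceed 3. The phantom is a ghost, and we make no claim about inhomogeneous or quantum stability. It would be interesting to know whether (\ref{criterion}) has a counterpart for the Wheeler-DeWitt equation.

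\end{document}
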